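\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\bmo}{\operatorname{bmo}}
\newcommand{\ave}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Bi-parameter Bloom type inequality via level sets]{Bloom type inequality for bi-parameter singular integrals: a proof via level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20}
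\keywords{Iterated commutators, Bloom's inequality, little BMO, Muckenhoupt weights}

\begin{document}

\begin{abstract}
We give a short proof of the inequality
$$
\| [b_k,\cdots[b_2, [b_1, T]]\cdots]\|_{L^p(\mu) \to L^p(\lambda)}
\lesssim_{[\mu]_{A_p}, [\lambda]_{A_p}} \prod_{i=1}^k\|b_i\|_{\bmo(\nu^{\theta_i})}
$$
of Li, Martikainen and Vuorinen for bi-parameter singular integrals $T$. About $T$ we use only
the classical one-weight estimate. The commutator is sliced along the level sets of the symbol,
each slice is estimated with its own explicit $A_p$ weight, and the slices are put together with
H\"older's inequality. Commutators of all orders are covered by one induction.
\end{abstract}

\maketitle

\section{Introduction}
Li--Martikainen--Vuorinen \cite{LMV} proved a two-weight estimate for iterated commutators of
bi-parameter singular integrals. The purpose of this paper is to show that their theorem follows,
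in a few elementary steps, from the boundedness of the singular integral itself on $L^p(w)$, $w \in A_p$.
No commutator of a model operator has to be estimated, and the higher orders cost no more than the first.

The subject goes back to Bloom \cite{Bl}. For $\mu, \lambda \in A_p(\R)$ he showed that the commutator
$[b,H]f = bHf - H(bf)$ of the Hilbert transform maps $L^p(\mu)$ to $L^p(\lambda)$ precisely when $b$ lies in
the weighted space $\BMO(\nu)$, $\nu = \mu^{1/p}\lambda^{-1/p}$. For general Calder\'on--Zygmund operators
see Segovia--Torrea \cite{ST} and Holmes--Lacey--Wick \cite{HLW}. Commutators of order $k$ were estimated
by Holmes--Wick \cite{HW} and Hyt\"onen \cite{Hy} for $b \in \BMO \cap \BMO(\nu)$, and by
Lerner--Ombrosi--Rivera-R\'ios \cite{LOR2} for $b$ in the larger space $\BMO(\nu^{1/k})$.

By a bi-parameter singular integral we mean an operator $T$ on $\R^n \times \R^m$ that satisfies the kernel
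and $T1$ assumptions of Martikainen's representation theorem \cite{Ma}. We need just one consequence of these
assumptions: for each $p \in (1,\infty)$ there is a non-decreasing function $N$ such that
\begin{equation}\label{eq:oneweight}
\|Tf\|_{L^p(w)} \le N([w]_{A_p}) \|f\|_{L^p(w)} \qquad \text{for all bi-parameter weights } w \in A_p.
\end{equation}
This is R. Fefferman's theorem \cite{Fe} from 1988. In the framework of \cite{Ma} it is
\cite[Theorem 1.4]{HPW}. The proof there uses $w$ only through weighted bounds for maximal and square functions,
which gives the stated dependence on $w$. The estimate \eqref{eq:oneweight} involves one weight and no symbol.
It is also taken as known in \cite{LMV}, in the form of its version for the dyadic model operators.

The first order bi-parameter Bloom inequality is due to Holmes--Petermichl--Wick \cite{HPW}, the iterated one
to \cite{LMV}, and Airta \cite{Ai} treated any number of parameters. These proofs replace $T$ by shifts,
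partial paraproducts and full paraproducts, expand the products with the symbols into further paraproducts, and
estimate the terms that result.

There are also arguments that treat $T$ as a black box. The oldest is the Cauchy integral trick of
Coifman--Rochberg--Weiss \cite{CRW}. It applies the one-weight estimate with weights of the form $we^{sb}$, and
so it needs the symbol to be in the unweighted BMO space. Isralowitz--Pott--Treil \cite{IPT} derived Bloom's inequality from
\emph{matrix} weighted estimates for $T$; for iterated versions see Isralowitz--Rivera-R\'ios--S\'aez-Rivas \cite{IRS}.
Kakaroumpas--Soler i Gibert \cite{KS} carried this out for first order bi-parameter commutators, relying on the matrix
weighted theory of bi-parameter singular integrals. Closest to our point of view is the recent preprint of
Laukkarinen--Lorist \cite{LL}, who observe that scalar Muckenhoupt weighted estimates for an operator on $\R^d$ imply
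Bloom estimates for its commutators. Thus, in one parameter this principle is not new. Their route goes through
sparse and convex body domination, whereas the usual sparse bounds over rectangles fail already for the
strong maximal function \cite{BCOR}. The argument below needs neither matrix weights nor any domination of $T$.

Our starting point is the layer cake formula, which for a real symbol gives
$$
[b,T] = \int_{\R} \big( 1_{\{b>t\}} T 1_{\{b<t\}} - 1_{\{b<t\}} T 1_{\{b>t\}} \big) \ud t.
$$
In each term the input and the output live on disjoint sets. A single weight can therefore be adapted to $\mu$ on
one of these sets and to $\lambda$ on the other. We write down such a weight for every level $t$, with just enough decay
in $t$ for the integral to converge, and check that these weights are uniformly in $A_p$.
This proves the theorem of \cite{LMV}:

\begin{thm}\label{thm:main}
Suppose that $T$ is a bi-parameter singular integral, $p \in (1,\infty)$, $\mu,\lambda \in A_p(\R^n \times \R^m)$ and
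$\nu = \mu^{1/p}\lambda^{-1/p}$. If $k \ge 1$ and the numbers $\theta_1, \ldots, \theta_k \in [0,1]$ add up to $1$, then
$$
\| [b_k,\cdots[b_2, [b_1, T]]\cdots]\|_{L^p(\mu) \to L^p(\lambda)}
\lesssim_{[\mu]_{A_p}, [\lambda]_{A_p}} \prod_{i=1}^k\|b_i\|_{\bmo(\nu^{\theta_i})}.
$$
In particular, $\|[b,T]\|_{L^p(\mu) \to L^p(\lambda)} \lesssim_{[\mu]_{A_p}, [\lambda]_{A_p}} \|b\|_{\bmo(\nu)}$.
\end{thm}

\begin{rem}
The proof works for every linear operator that satisfies \eqref{eq:oneweight} for the given $p$. It also allows
weights $\nu_i$ that are not powers of a single weight, see Proposition \ref{prop:iterated}.
Nothing changes if the rectangles are replaced by cubes, or by products of any fixed number of cubes.
\end{rem}

Apart from \eqref{eq:oneweight}, we quote only Muckenhoupt's maximal theorem and the reverse H\"older inequality.
We also use the known two-weight John--Nirenberg inequality, whose short proof is included in Appendix \ref{app}.

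\section{Definitions and preliminaries}
\subsection{Basic notation}
Fix $p \in (1,\infty)$ and let $p' = p/(p-1)$. Implicit constants may depend on $n$, $m$, $p$, $k$, on the function $N$ in
\eqref{eq:oneweight}, and on the quantities shown as subscripts. A rectangle is a set $R = I \times J$, where
$I \subset \R^n$ and $J \subset \R^m$ are axis-parallel cubes. We write
$$
\ave{f,g} = \int_{\R^{n+m}} fg, \qquad \ave{f}_R = \frac{1}{|R|}\int_R f, \qquad \|f\|_{q,R} = \ave{|f|^q}_R^{1/q}.
$$
Further, $\|f\|_q$ is the unweighted $L^q$ norm, $Mf = \sup_R 1_R \ave{|f|}_R$ is the strong maximal function,
$L^\infty_c$ is the space of bounded and compactly supported functions, and $s_+ = \max(s,0)$.

\subsection{Weights}
A weight is a measurable function that is positive and finite almost everywhere. The class $A_p = A_p(\R^n \times \R^m)$ is
defined by the finiteness of $[w]_{A_p} = \sup_R \ave{w}_R \ave{w^{1-p'}}_R^{p-1}$. The formulas become more symmetric in terms
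of $u = w^{1/p}$, and so we put
$$
[u]_p := \sup_R \|u\|_{p,R} \|u^{-1}\|_{p',R} = [u^p]_{A_p}^{1/p}.
$$
Then $[u^{-1}]_{p'} = [u]_p$, and by H\"older's inequality
\begin{equation}\label{eq:convex}
[u_0^{1-\theta}u_1^{\theta}]_p \le [u_0]_p^{1-\theta}[u_1]_p^{\theta}, \qquad \theta \in [0,1].
\end{equation}
In this notation \eqref{eq:oneweight} gives
\begin{equation}\label{eq:oneweight2}
|\ave{Tf,g}| \le N(K^p) \|fu\|_p \|g/u\|_{p'} \qquad \text{if } [u]_p \le K \text{ and } f, g \in L^\infty_c.
\end{equation}

We recall two classical facts. If $[u]_p \le K$, then
\begin{equation}\label{eq:max}
\|uMf\|_p \lesssim_K \|uf\|_p,
\end{equation}
and there is $\delta = \delta(n,m,p,K) > 0$ such that for all rectangles $R$
\begin{equation}\label{eq:RH}
\|u\|_{p+\delta,R} \lesssim_K \|u\|_{p,R}, \qquad \|u^{-1}\|_{p'+\delta,R} \lesssim_K \|u^{-1}\|_{p',R}.
\end{equation}
The first is Muckenhoupt's theorem \cite{Mu} applied in each variable. The second is the reverse H\"older inequality \cite{CF}
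for $u^p \in A_p$ and $u^{-p'} \in A_{p'}$. It passes from cubes to rectangles because dilations of the second variable preserve
$[u]_p$; see also \cite[Proposition 2.2]{HPW}. We use \eqref{eq:RH} in the following standard way, to push \eqref{eq:convex} slightly
past its endpoint.

\begin{lem}\label{lem:open}
For every $K$ there is $\eps = \eps(n,m,p,K) > 0$ such that $[u_0]_p, [u_1]_p \le K$ implies
$[u_0^{1+\eps}u_1^{-\eps}]_p \lesssim_K 1$.
\end{lem}
\begin{proof}
Define $q$ and $r$ by $\frac1p = \frac{1+\eps}{q} + \frac{\eps}{p'}$ and $\frac1{p'} = \frac{1+\eps}{r} + \frac{\eps}{p}$, where $\eps$
is so small that $q \in (p, p+\delta)$ and $r \in (p', p'+\delta)$. H\"older's inequality gives
$$
\|u_0^{1+\eps}u_1^{-\eps}\|_{p,R} \le \|u_0\|_{q,R}^{1+\eps}\|u_1^{-1}\|_{p',R}^{\eps}, \qquad
\|u_0^{-1-\eps}u_1^{\eps}\|_{p',R} \le \|u_0^{-1}\|_{r,R}^{1+\eps}\|u_1\|_{p,R}^{\eps}.
$$
Multiply these estimates and apply \eqref{eq:RH} to $u_0$.
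\end{proof}

\subsection{BMO spaces}
For a locally integrable weight $\nu$ and a locally integrable function $b$ let
$$
\|b\|_{\bmo(\nu)} = \sup_R \frac{\ave{|b - \ave{b}_R|}_R}{\ave{\nu}_R}.
$$
In \cite{LMV} the supremum is over the rectangles of all dyadic grids. This is an equivalent norm for the weights
$\nu^{\theta_i}$ of Theorem \ref{thm:main}, since they belong to $A_2$ and hence are doubling.
If $F$ is $1$-Lipschitz, then comparing $F(b)$ with the constant $F(\ave{b}_R)$ shows that
\begin{equation}\label{eq:lip}
\|F(b)\|_{\bmo(\nu)} \le 2\|b\|_{\bmo(\nu)}.
\end{equation}
The two-weight John--Nirenberg inequality of \cite{MW, HLW, HPW} states that
\begin{equation}\label{eq:JN}
\|(b - \ave{b}_R)u\|_{p,R} \lesssim_K \|b\|_{\bmo(\nu)} \|u\nu\|_{p,R} \qquad \text{if } [u]_p \le K.
\end{equation}
See Appendix \ref{app} for a proof.

\subsection{Commutators}\label{ss:comm}
Put $T_0 = T$ and $T_j = [b_j, T_{j-1}]$. We interpret $T_k$ as in \cite{LMV}. Let $\calF$ consist of those $f \in L^\infty_c$ for which
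$b_1, \ldots, b_k$ are bounded on $\{f \ne 0\}$. This space is dense in $L^p(\mu)$ and in $L^{p'}(\lambda^{1-p'})$, and for $f, g \in \calF$ the
pairing
$$
\ave{T_kf,g} = \sum_{\calI \subset \{1,\ldots,k\}} (-1)^{\#\calI}
\Big\langle T\Big(f\prod_{i \in \calI} b_i\Big), g \prod_{i \notin \calI} b_i \Big\rangle
$$
is well defined. It is linear in each $b_i$, and depends only on the values of $b_i$ on $\{f \ne 0\} \cup \{g \ne 0\}$.
By \eqref{eq:lip} we may take real and imaginary parts of the symbols and truncate them at a large height.
It is therefore enough to consider bounded real symbols and $f, g \in L^\infty_c$, with estimates that do not depend on $\|b_i\|_\infty$.
The operators $T_j$ are then bounded on the unweighted $L^p$, by \eqref{eq:oneweight} with $w = 1$.

\section{Level set expansions of commutators}
Let $b$ be a bounded real function, $S$ a bounded linear operator on $L^p$, and $f, g \in L^\infty_c$. Define
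$$
\Lambda_b(f,g) = \int_{\R} \big\langle S(1_{\{b<t\}}f), 1_{\{b>t\}}g \big\rangle \ud t.
$$
The integrand is bounded and compactly supported. It is continuous outside the countable set of those $t$ for which $|\{b=t\}| > 0$.
We claim that
\begin{equation}\label{eq:layer}
\ave{[b,S]f,g} = \Lambda_b(f,g) - \Lambda_{-b}(f,g).
\end{equation}
Indeed, if $|b| \le L$, then $b + L = \int_{-L}^L 1_{\{b>t\}} \ud t$. Fubini's theorem, applied to $\ave{Sf,(b+L)g}$ and to
$\ave{(b+L)f, S^*g}$, gives
$$
\ave{[b,S]f,g} = \int_{-L}^L \ave{[1_{\{b>t\}},S]f,g} \ud t.
$$
Now use $[1_E,S] = 1_E S 1_{E^c} - 1_{E^c} S 1_E$, and replace $t$ by $-t$ in the second term.

\subsubsection*{Weights adapted to the level sets}
Given a weight $\nu$ and $\eps > 0$, we define for $t \in \R$
$$
\phi_{b,t} = \nu^{1/p'} \Big(1 + \frac{(b-t)_+}{\nu}\Big)^{(1+\eps)/p'} \Big(1 + \frac{(t-b)_+}{\nu}\Big)^{-(1+\eps)/p}.
$$
At every point at least one of the two brackets equals $1$. Since $\int_0^\infty (1+s/a)^{-1-\eps}\ud s = a/\eps$ for $a > 0$, we have
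\begin{equation}\label{eq:integrals}
\int_{b(x)}^{\infty} \phi_{b,t}(x)^p \ud t = \frac{\nu(x)^p}{\eps}, \qquad
\int_{-\infty}^{b(x)} \phi_{b,t}(x)^{-p'} \ud t = \frac{1}{\eps}.
\end{equation}
The next two lemmas show that multiplication by $\phi_{b,t}$ respects the Muckenhoupt condition.

\begin{lem}\label{lem:sum}
Let $v = u\nu$ and $[u]_p, [v]_p \le K$. If $h \ge 0$ and $\|h\|_{\bmo(\nu)} \le 2$, then
$$
[v(1+h/\nu)]_p \lesssim_K 1 \qquad \text{and} \qquad [u(1+h/\nu)^{-1}]_p \lesssim_K 1.
$$
\end{lem}
\begin{proof}
Fix a rectangle $R$, and let $c = \ave{h}_R$ and $w = v(1+h/\nu) = v + uh$. Pointwise we have
$$
w \le v + |h-c|u + cu, \qquad \frac1w \le \frac1v, \qquad \frac cw \le \frac{h + |h-c|}{w} \le \frac1u + \frac{|h-c|}{v}.
$$
We apply \eqref{eq:JN} as it stands, and also with $(v^{-1}, p')$ in place of $(u,p)$. As $v^{-1}\nu = u^{-1}$, this yields
\begin{gather*}
\|w\|_{p,R} \lesssim_K \|v\|_{p,R} + c\|u\|_{p,R}, \\
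\|w^{-1}\|_{p',R} \le \|v^{-1}\|_{p',R}, \qquad c\|w^{-1}\|_{p',R} \lesssim_K \|u^{-1}\|_{p',R}.
\end{gather*}
Hence $\|w\|_{p,R}\|w^{-1}\|_{p',R} \lesssim_K [v]_p + [u]_p$, which is the first claim. The first claim with
$(v^{-1}, u^{-1}, p')$ in place of $(u,v,p)$ says that $[u^{-1}(1+h/\nu)]_{p'} \lesssim_K 1$, and this is the second claim.
\end{proof}

\begin{rem}
The weight $v+uh$ is comparable to the length of the second column of
$\big(\begin{smallmatrix} u & uh \\ 0 & v \end{smallmatrix}\big)$. Lemma \ref{lem:sum} is thus a scalar counterpart of the computation
by which Isralowitz--Pott--Treil \cite{IPT} show that such a matrix defines a matrix $A_p$ weight.
\end{rem}

\begin{lem}\label{lem:phi}
For every $K$ there are $\eps > 0$ and $K' < \infty$, depending only on $n$, $m$, $p$ and $K$, with the following property.
If $[u]_p, [u\nu]_p \le K$ and $b$ is real with $\|b\|_{\bmo(\nu)} \le 1$, then
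$$
[u\phi_{b,t}]_p \le K' \qquad \text{for all } t \in \R.
$$
\end{lem}
\begin{proof}
Let $v = u\nu$ and
$$
u_0 = \Big[v\Big(1 + \frac{(b-t)_+}{\nu}\Big)\Big]^{1/p'} \Big[u\Big(1 + \frac{(t-b)_+}{\nu}\Big)^{-1}\Big]^{1/p},
\qquad u_1 = v^{1/p'}u^{1/p} = u\nu^{1/p'}.
$$
By \eqref{eq:lip}, Lemma \ref{lem:sum} applies to $h = (b-t)_+$ and to $h = (t-b)_+$. Together with \eqref{eq:convex} it gives
$[u_0]_p, [u_1]_p \lesssim_K 1$. Since $u\phi_{b,t} = u_0^{1+\eps}u_1^{-\eps}$, Lemma \ref{lem:open} finishes the proof.
\end{proof}

\section{First order commutator}
The following estimate is an application of H\"older's inequality. We state it with two unrelated weights $\sigma$ and $u$,
so that it can be iterated.

\begin{prop}\label{prop:step}
Let $S$ be a bounded linear operator on $L^p$, let $b$ be bounded and real, let $\sigma, u, \nu$ be weights and $\eps > 0$. Suppose that
\begin{equation}\label{eq:hyp}
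|\ave{Sf,g}| \le C_0 \|f\sigma\phi\|_p \|g/(u\phi)\|_{p'}, \qquad f, g \in L^\infty_c,
\end{equation}
whenever $\phi$ is one of the functions $\phi_{b,t}$, $\phi_{-b,t}$, $t \in \R$. Then
$$
|\ave{[b,S]f,g}| \le \frac{2C_0}{\eps} \|f\sigma\nu\|_p \|g/u\|_{p'}, \qquad f, g \in L^\infty_c.
$$
\end{prop}
\begin{proof}
At the level $t$ we use \eqref{eq:hyp} with $\phi = \phi_{b,t}$. H\"older's inequality in $t$, Tonelli's theorem and
\eqref{eq:integrals} then give
\begin{align*}
|\Lambda_b(f,g)| &\le C_0 \int_{\R} \|1_{\{b<t\}} f\sigma\phi_{b,t}\|_p \, \|1_{\{b>t\}} g/(u\phi_{b,t})\|_{p'} \ud t \\
&\le C_0 \Big( \int |f\sigma|^p \int_{b(x)}^{\infty} \phi_{b,t}^p \ud t \ud x \Big)^{1/p}
\Big( \int |g/u|^{p'} \int_{-\infty}^{b(x)} \phi_{b,t}^{-p'} \ud t \ud x \Big)^{1/p'} \\
&= \frac{C_0}{\eps} \|f\sigma\nu\|_p \|g/u\|_{p'}.
\end{align*}
The same holds for $\Lambda_{-b}$, and the claim follows from \eqref{eq:layer}.
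\end{proof}

This already proves Theorem \ref{thm:main} for $k=1$. Take $S = T$ and $\sigma = u = \lambda^{1/p}$, so that $u\nu = \mu^{1/p}$,
and normalise $\|b\|_{\bmo(\nu)} \le 1$. Lemma \ref{lem:phi}, applied to $\pm b$, and \eqref{eq:oneweight2} give \eqref{eq:hyp}.
Therefore $|\ave{[b,T]f,g}| \lesssim_{[\mu]_{A_p}, [\lambda]_{A_p}} \|f\|_{L^p(\mu)} \|g\|_{L^{p'}(\lambda^{1-p'})}$.

\section{Iterated commutators}
The function $\phi_{b,t}$ does not depend on $u$, so Lemma \ref{lem:phi} can be applied to several weights $u$ at once. This is all
that the iteration requires. Given weights $\nu_1, \ldots, \nu_k$ and $\calI \subset \{1, \ldots, k\}$, write
$\nu_{\calI} = \prod_{i \in \calI} \nu_i$, with $\nu_{\emptyset} = 1$.

\begin{prop}\label{prop:iterated}
Let $T$ be a linear operator satisfying \eqref{eq:oneweight}. For all $k \ge 0$ and $K$ there is a constant $C_k(K)$ with the
following property. Suppose that $u, \nu_1, \ldots, \nu_k$ are weights with
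$$
[u\nu_{\calI}]_p \le K \qquad \text{for all } \calI \subset \{1, \ldots, k\},
$$
and that $b_1, \ldots, b_k$ are bounded real functions with $\|b_i\|_{\bmo(\nu_i)} \le 1$. Then
$$
|\ave{T_kf,g}| \le C_k(K) \|fu\nu_1 \cdots \nu_k\|_p \|g/u\|_{p'}, \qquad f, g \in L^\infty_c.
$$
\end{prop}
\begin{proof}
We argue by induction, the case $k=0$ being \eqref{eq:oneweight2}. Let $k \ge 1$, and take $\eps$ and $K'$ from Lemma \ref{lem:phi}.
Let $\phi$ be any of the functions $\phi_{\pm b_k,t}$ formed with $\nu_k$ and $\eps$.
For each $\calI \subset \{1, \ldots, k-1\}$ we have $[u\nu_{\calI}]_p \le K$ and $[u\nu_{\calI}\nu_k]_p \le K$, and so
$[u\phi\nu_{\calI}]_p \le K'$ by Lemma \ref{lem:phi}. The induction hypothesis, with $u\phi$ in place of $u$, gives
$$
|\ave{T_{k-1}f,g}| \le C_{k-1}(K') \|fu\nu_1 \cdots \nu_{k-1}\phi\|_p \|g/(u\phi)\|_{p'}.
$$
This is \eqref{eq:hyp} for $S = T_{k-1}$ and $\sigma = u\nu_1 \cdots \nu_{k-1}$. Proposition \ref{prop:step} now gives the claim with
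$C_k(K) = 2C_{k-1}(K')/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{ss:comm} and homogeneity we may assume that the symbols are bounded and real, and that
$\|b_i\|_{\bmo(\nu^{\theta_i})} \le 1$. Put $u = \lambda^{1/p}$ and $\nu_i = \nu^{\theta_i}$. For $\calI \subset \{1, \ldots, k\}$ and
$\theta = \sum_{i \in \calI}\theta_i \in [0,1]$ we have $u\nu_{\calI} = (\lambda^{1/p})^{1-\theta}(\mu^{1/p})^{\theta}$. By \eqref{eq:convex},
Proposition \ref{prop:iterated} applies with $K = \max([\mu]_{A_p}, [\lambda]_{A_p})^{1/p}$. Since $u\nu_1 \cdots \nu_k = \mu^{1/p}$, we obtain
$$
|\ave{T_kf,g}| \le C_k(K) \|f\|_{L^p(\mu)} \|g\|_{L^{p'}(\lambda^{1-p'})},
$$
and the theorem follows by duality.
\end{proof}

\appendix
\section{The two-weight John--Nirenberg inequality}\label{app}
For completeness we prove \eqref{eq:JN}, using the stopping time argument of Lerner--Ombrosi--Rivera-R\'ios \cite[Lemma 5.1]{LOR}.
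It takes place inside one rectangle and is of one-parameter nature.

\begin{proof}[Proof of \eqref{eq:JN}]
Let $\|b\|_{\bmo(\nu)} \le 1$ and $d = n+m$. For a rectangle $Q$, let $\calD(Q)$ consist of $Q$ and the rectangles obtained from it by repeatedly
halving all sides. Call $P$ a stopping child of $Q$ if it is a maximal element of $\calD(Q)$ with
$\ave{|b - \ave{b}_Q|}_P > 2\ave{\nu}_Q$. The stopping children are disjoint, and they cover at most half of $Q$ because
$\ave{|b - \ave{b}_Q|}_Q \le \ave{\nu}_Q$. Let $E_Q$ be the rest of $Q$. We have $|b - \ave{b}_Q| \le 2\ave{\nu}_Q$ almost everywhere on $E_Q$ by
Lebesgue differentiation, and $|\ave{b}_P - \ave{b}_Q| \le 2^{d+1}\ave{\nu}_Q$ for each stopping child $P$ by maximality. Hence
$$
|b - \ave{b}_Q|1_Q \le 2^{d+1}\ave{\nu}_Q 1_Q + \sum_P |b - \ave{b}_P|1_P.
$$
Iterate this starting from $R$, and let $\calS$ consist of $R$ and its stopping descendants. The $j$th generation covers a set of measure at most
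$2^{-j}|R|$, and so almost everywhere
$$
|b - \ave{b}_R|1_R \le 2^{d+1}\sum_{Q \in \calS} \ave{\nu}_Q 1_Q.
$$
The sets $E_Q$, $Q \in \calS$, are disjoint and $|Q| \le 2|E_Q|$. Thus for $g \ge 0$
$$
\int_R |b - \ave{b}_R| g \lesssim \sum_{Q \in \calS} \ave{\nu}_Q \ave{g}_Q |E_Q|
\le \int M(\nu 1_R) Mg \lesssim_K \|u\nu 1_R\|_p \|g/u\|_{p'},
$$
where we used H\"older's inequality and \eqref{eq:max} for $(u,p)$ and for $(u^{-1},p')$.
Take the supremum over $\|g/u\|_{p'} \le 1$ and divide by $|R|^{1/p}$.
\end{proof}

\end{document}
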